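\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem{fact}{FACT}
\newtheorem*{cor}{COROLLARY}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fr}{\mathfrak}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\hG}{\hat\Gamma}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Diff}{Diff}

\title{Teichm\"uller Spaces of Compact Homogeneous Universes\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Teichm\"uller space of all locally homogeneous metrics on a closed aspherical manifold of any dimension is shown to be empty or contractible. The local isometry type is not fixed, and the topology is that of smooth convergence. By means of a harmonic gauge, the space is retracted onto a subspace of standard metrics. This subspace is shown to be homeomorphic to a Euclidean space, and its dimension is given by one formula in terms of the fundamental group. The formula contains the known counts for the six aspherical Thurston geometries and for flat manifolds. For the $n$-torus, $n\ge3$, the nonstandard metrics are also classified, and the total number of degrees of freedom is found to be $(n-1)(3n-2)/2$.
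\end{abstract}

\section{Introduction}

Spatially homogeneous models are the usual testing ground of classical and quantum cosmology. If space is a closed manifold $M$, such a model has global parameters in addition to its local anisotropies. The same is true of the internal space of a higher dimensional theory. Before writing down any dynamics one therefore needs the configuration space $\cT(M)$, the space of all locally homogeneous metrics on $M$ modulo diffeomorphisms homotopic to the identity.

Koike, Tanimoto and Hosoya \cite{KTH} studied this space in dimension three. They went through the Thurston geometries and their subgeometries, and counted in each family the parameters $U$ of the universal cover and the Teichm\"uller parameters $T$. Kodama \cite{Ko} refined and extended these counts. Both treatments depend on the lists of three-dimensional geometries and fundamental groups.

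Other results fix the local model or the ambient group. The deformation spaces of Seifert manifolds were found by Kulkarni, Lee and Raymond \cite{KLR} and by Ohshika \cite{Oh}; see also \cite{LR}. Flat metrics form a cell in every dimension, by Wolf \cite{Wo} and Bettiol, Derdzinski and Piccione \cite{BDP}. Baues and Klopsch \cite{BKl} studied the embeddings of a lattice in solvable Lie groups. Baues and Kamishima \cite{BKa} described the fibration which a single metric defines on an aspherical manifold. We know of no earlier determination, in general dimension, of the homotopy type of $\cT(M)$.

The difficulty is that the isometry group varies with the metric. Already on $T^3$, infinitely many families of Bianchi VII$_0$ metrics accumulate at each flat metric. In higher dimensions one group can be a lattice in infinitely many nonisomorphic Lie groups, and its lattice embeddings in a single one can have infinitely many components \cite{BKl}.

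We shall show that these families nevertheless fit together in the simplest possible way. \emph{For every closed aspherical manifold, $\cT(M)$ is empty or contractible.} It retracts onto a cell of \emph{standard} metrics, whose dimension is given by eq.~(\ref{eq:N}) below. No classification of geometries is used.

Several of our tools are borrowed. The replacement of a solvable group by a split one is found in Gordon and Wilson \cite{GW} and Wilking \cite{Wi}, and we rely on Wilking's rigidity theorem. Harmonic maps are averaged over an isometry group in \cite{FW}, following Frankel. Metrics are averaged along nilpotent fibres by Cheeger, Fukaya and Gromov \cite{CFG}. Twisting by central cocycles comes from the Seifert construction \cite{KLR,LR}. What is new is a choice of the averaging group which is canonical and stays continuous where the isometry group jumps, together with the complete parametrization of the averaged metrics.

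In Sec.~\ref{s:pre} we collect the facts that we need. In Sec.~\ref{s:cover} we construct the retraction, and in Sec.~\ref{s:std} we determine its image. Section~\ref{s:ex} contains examples and the full count for tori, and Sec.~\ref{s:con} the conclusion. A lemma on amenable groups is proved in the Appendix.

\section{Mathematical preliminaries}\label{s:pre}

\subsection{Locally homogeneous metrics}

Let $M$ be a closed connected smooth manifold with contractible universal cover $X$. The covering group $\Gamma$ is torsion free. We fix $o\in X$. Let $\cR$ be the set of locally homogeneous metrics on $M$ with the $C^\infty$ topology, and assume that it is not empty. By Singer's theorem \cite{Si} its elements are the $\Gamma$-invariant homogeneous metrics on $X$. Let $\cD$ be the group of diffeomorphisms of $X$ commuting with $\Gamma$. They induce the group $\Diff_h(M)$ of diffeomorphisms homotopic to the identity. We put
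\[
\cT(M)=\cR/\cD
\]
with the quotient topology. The total size is kept as a parameter, so our counts are to be compared with $U+T+1$ in \cite{KTH}.

A \emph{symmetry group} of $g\in\cR$ is a closed transitive subgroup $G$ of $G_g=\Isom(X,g)$ containing $\Gamma$. It has finitely many components, and $\Gamma$ is a cocompact lattice in it. When a Lie group acts properly and transitively on a contractible manifold, the stabilizers are its maximal compact subgroups. Hence every compact subgroup of $G$ fixes a point, and compact normal subgroups are trivial.

Suppose $g_i\to g$. Isometries of $g_i$ which move $o$ by a bounded distance subconverge to an isometry of $g$. Killing fields with bounded 1-jets at $o$ subconverge likewise. Convergence on $X$ always means smooth convergence on compact sets.

\subsection{The symmetric base}

Let $\fr l$ be a semisimple Lie algebra without compact factors, possibly zero. We give its symmetric space $Y$ the Killing metric, so that $\Isom Y=\Aut\fr l$.

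\begin{fact}[Borel density theorem \cite{Da,Ra}]\label{f:borel}
Let $\Gamma$ be a lattice in a Lie group $G$ and $\tau$ a finite dimensional representation of $G$. The Lie algebra of the Zariski closure of $\tau(\Gamma)$ contains the image of every noncompact simple subalgebra of $\fr g$.
\end{fact}

In particular a lattice of $\Isom Y$ has trivial centralizer, no nontrivial amenable normal subgroup, and no fixed point at infinity.

For a symmetry group $G$, let $\fr a\subset\fr g$ be the sum of the radical and the compact simple factors of a Levi subalgebra. Put $\fr l=\fr g/\fr a$, and let $\pi:G\to\Isom Y$ be the adjoint action. Its image is open and its kernel $A$ is amenable.

\begin{fact}[Auslander, Wang; see {\cite[Sec.~2]{BKa}} and {\cite[Cor.~5.17]{Ra}}]
The group $\pi(\Gamma)$ is a cocompact lattice in $\Isom Y$, and $\Delta=\Gamma\cap A$ is a cocompact lattice in $A$.
\end{fact}

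Thus $\Delta$ is the largest amenable normal subgroup of $\Gamma$. Neither $\Delta$ nor $\Lambda=\Gamma/\Delta$ depends on the metric.

\begin{lem}\label{l:pi}
Let $\pi':G\to\Isom Y'$ be a continuous homomorphism, with $Y'$ of noncompact type. If $\pi'(\Gamma)$ is a cocompact lattice and $\Gamma\cap\ker\pi'=\Delta$, then $\pi'$ is conjugate to $\pi$ by an isometry $Y\to Y'$.
\end{lem}
\begin{proof}
The subalgebra $d\pi'(\fr g)$ is normalized by a lattice, so it is an ideal. It is all of $\fr l'$, because $\pi'(G^0)$ contains a lattice. The group $\ker\pi'$ contains $\Delta$ as a cocompact lattice and so is amenable. Hence $\ker d\pi'=\fr a$.
\end{proof}

Fix one realization $\Lambda\subset\Isom Y$. A de Rham factor $Y_j$ is a \emph{surface factor} if it is a hyperbolic plane on which its stabilizer in $\Lambda$ acts through a discrete group $O_j$. The elements of $\Lambda$ which act on $Y_j$ alone then form a subgroup $\Lambda_j$ of finite index in $O_j$. Let $\cB$ be the product of the Teichm\"uller spaces of the orbifolds $O_j\backslash Y_j$, one for each $\Lambda$-orbit of surface factors. Each of these spaces is a cell \cite{MS}. The decomposition into irreducible lattices \cite{Ra}, Mostow rigidity \cite{Mo} and classical Teichm\"uller theory give the following.

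\begin{fact}\label{f:base}
Varying the hyperbolic structures of these orbifolds gives a smooth family $\rho_b:\Lambda\to\Isom Y$, $b\in\cB$, of actions which are proper and cocompact, locally uniformly in $b$. Every realization of $\Lambda$ as a cocompact lattice on a symmetric space of noncompact type is conjugate to exactly one $\rho_b$, by a unique isometry. A subset of $\cB$ is relatively compact if each element of each $\Lambda_j$ has bounded translation length on it.
\end{fact}

Each $g\in\cR$ therefore determines a point $b(g)\in\cB$ and a homomorphism $\pi_g:G_g\to\Isom Y$ which restricts to $\rho_{b(g)}$ on $\Gamma$.

\subsection{Split solvable groups}

A simply connected solvable Lie group $S$ is \emph{split} if all $\ad\xi$ have real eigenvalues. Its exponential map is a diffeomorphism, its centre $Z$ is a vector group, and $\Ad S$ is closed in $\Aut S$. An \emph{affine map} is an element $a$ of $S\rtimes\Aut S$, acting on $S$. It can be written as $a(x)=\alpha_a(x)\,a(1)$, where $\alpha_a\in\Aut S$ is the automorphism by which $a$ conjugates left translations.

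\begin{lem}\label{l:amen}
Let an amenable Lie group act properly and transitively on a contractible manifold $F$. There is a diffeomorphism of $F$ onto a split group $S$ which carries the action into $S\rtimes K'$ for a compact group $K'\subset\Aut S$.
\end{lem}

This is a form of the modification in \cite{GW,Wi}. A proof is given in the Appendix.

\begin{fact}[Wilking {\cite[Theorem 2]{Wi}}]\label{f:wi}
For $i=1,2$, let $S_i$ be split, $K_i\subset\Aut S_i$ compact, and $\Delta_i\subset S_i\rtimes K_i$ discrete and cocompact. Every isomorphism $\Delta_1\to\Delta_2$ is induced by an affine diffeomorphism $S_1\to S_2$, that is, an isomorphism followed by a translation.
\end{fact}

\begin{lem}\label{l:bdd}
If affine maps $a,a'$ are at bounded distance for a left invariant metric, then $\alpha_a=\alpha_{a'}$.
\end{lem}
\begin{proof}
For $\xi\in\fr s$ the curve $\exp(-t\alpha_a\xi)\exp(t\alpha_{a'}\xi)$ is bounded. The entries of its adjoint matrix are linear combinations of functions $t^ke^{\mu t}$ with $\mu$ real. Being bounded on $\R$, they are constant. So $\zeta=\alpha_{a'}\xi-\alpha_a\xi$ is central, the curve is $\exp t\zeta$, and $\zeta=0$.
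\end{proof}

\section{Canonical structure of universal covers}\label{s:cover}

In this section we attach to each $g\in\cR$ a fibration $X\to Y$ and an action of a split group along its fibres. The action need not be isometric, and we obtain the retraction by averaging over it. We write $G=G_g$ and $\pi=\pi_g$.

\subsection{The harmonic projection}

There is a unique $\Gamma$-equivariant harmonic map $p:X\to Y$, and it minimizes the energy over $M$ \cite{Co,Ha}. We claim that it is $G$-equivariant.

The map $p_h=\pi(h)^{-1}\circ p\circ h$ depends only on $\Gamma h\in\Gamma\backslash G$. Let $\bar p(x)$ be the barycentre of the points $p_h(x)$ for the invariant probability measure $dh$. Since $p_h(h'x)=\pi(h')p_{hh'}(x)$, the map $\bar p$ is $G$-equivariant, and hence smooth. In nonpositive curvature the distance between two barycentres is at most the mean distance between corresponding points. Therefore
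\[
|d\bar p|^2(x)\le\int_{\Gamma\backslash G}|dp|^2(hx)\,dh=\frac1{\operatorname{vol}M}\int_M|dp|^2 .
\]
So $\bar p$ is also a minimizer, and $\bar p=p$.

It follows that $p$ is a fibre bundle. The fibre $F_y=p^{-1}(y)$ is contractible, since $X$ and $Y$ are. The stabilizer $G_y$ acts transitively on it. As $G_y/A$ is compact, $G_y$ is amenable and contains $\Delta$ cocompactly. Applying Lemma~\ref{l:amen} to one fibre of one metric, we fix once and for all a cocompact embedding
\[
\Delta\subset\bar S=S\rtimes C .
\]
Here $S$ is split, and the compact group $C$ is taken to be the closure of the image of the projection $\kappa:\Delta\to\Aut S$. Thus $S\Delta$ is dense in $\bar S$. The group $S$ is unimodular, being normal in a group with a lattice. Superscripts such as $S^C$ denote fixed point sets.

\subsection{Coclosed charts}

Let $\Delta$ act freely, properly and cocompactly by isometries on a connected Riemannian manifold $F$. For a map $f:F\to S$ put $\omega=f^{-1}df$. We call $f$ \emph{coclosed} if $d^*\omega=0$. Composition with an affine map preserves this property. A \emph{chart} is a coclosed $\Delta$-equivariant map.

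\begin{lem}\label{l:chart}
\emph{(i)} A chart exists and is unique up to right translation by $S^C$. For a smooth family of metrics the charts can be chosen smoothly in the parameter, and continuously in the family for the $C^\infty$ topology.

\emph{(ii)} If $F=F_y$, each chart is a diffeomorphism which carries the action of $G_y$ into a group $S\rtimes K'$ with $K'$ compact.
\end{lem}
\begin{proof}
Put $\fr s_0=\fr s$ and $\fr s_1=[\fr s,\fr s]$. For $j\ge1$ let $\fr s_{j+1}$ be the intersection of the maximal $\fr s$-submodules of $\fr s_j$. These ideals are invariant under $\Aut S$ and decrease to zero. Each $\fr v_j=\fr s_j/\fr s_{j+1}$ is a direct sum of weight spaces on which $\fr s$ acts by real characters $\chi$. Choose a $C$-invariant inner product on $\fr v_j$ for which the weight spaces are orthogonal.

Let $f$ be equivariant. Any other equivariant map is $fw$, where $w(\delta x)=\kappa(\delta)w(x)$. If $w$ has values in $\exp\fr s_j$ and $u=\log w\bmod\fr s_{j+1}$, then
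\begin{equation}\label{eq:gauge}
(fw)^{-1}d(fw)\equiv\omega+du+[\omega,u]\pmod{\fr s_{j+1}} .
\end{equation}
Here $u$ is a section of a flat Euclidean bundle over the closed manifold $\Delta\backslash F$. Put $L_ju=d^*(du+[\omega,u])$.

Assume that $d^*\omega$ has values in $\fr s_j$. For each weight of $\fr v_j$ the form $\chi(\omega)$ is then coclosed; for $j=0$ the only weight is zero. Hence
\[
(L_ju)_\chi=d^*du_\chi-\langle\chi(\omega),du_\chi\rangle ,
\]
and the first order part of $L_j$ is skew-adjoint. So $L_j$ is elliptic, and $\ker L_j$ and $\ker L_j^*$ both equal the space $\fr v_j^C$ of constant sections.

If $f$ and $fw$ are charts and $w$ has values in $\exp\fr s_j$, eq.~(\ref{eq:gauge}) gives $u\in\fr v_j^C$. After a right translation by an element of $\exp\fr s_j^C$, the map $w$ has values in $\exp\fr s_{j+1}$. Uniqueness follows by induction.

For existence, start from any equivariant $f$; there is one because $S$ is contractible. Suppose that $d^*\omega$ has values in $\fr s_j$, and let $r$ be its image in $\fr v_j$. For $v\in\fr v_j^C$, extend $\langle\,\cdot\,,v\rangle$ from $\fr s_j$ to a $C$-invariant functional $\ell$ on $\fr s$. Then $\int\langle r,v\rangle=\int d^*\ell(\omega)=0$. So $L_ju=-r$ has a unique solution orthogonal to $\fr v_j^C$. Lift it to $\fr s_j$ by a $C$-equivariant linear section, and replace $f$ by $f\exp u$. Now $d^*\omega$ has values in $\fr s_{j+1}$. Finitely many steps give a chart. Each step inverts the sum of $L_j$ and the orthogonal projection onto $\fr v_j^C$. The stated dependence on the metric thus follows from elliptic estimates.

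For (ii), Lemma~\ref{l:amen} and Fact~\ref{f:wi} let us start from a $\Delta$-equivariant diffeomorphism $f$ which is equivariant for a homomorphism $G_y\to S\rtimes K'$. Then $r$ lies in the finite dimensional space $\mathcal E$ of $G_y$-equivariant maps $F_y\to\fr v_j$, and $L_j$ preserves $\mathcal E$. Since $\ker L_j\cap\operatorname{im}L_j=0$, we have $\mathcal E=(\mathcal E\cap\ker L_j)\oplus L_j\mathcal E$ and $r\in L_j\mathcal E$. We may therefore solve $L_ju=-r$ within $\mathcal E$, and lift by a $K'$-equivariant section. Doing so at every step gives a $G_y$-equivariant chart. An equivariant map between homogeneous spaces of equal dimension is a covering, so this chart is a diffeomorphism. The other charts differ from it by affine maps.
\end{proof}

Choose a chart $f_y$ on each fibre, and let $a\in\bar S$ act on $F_y$ by $f_y^{-1}af_y$. Right translations by $S^C$ commute with $\bar S$, so the choices do not matter. The action is smooth, by Lemma~\ref{l:chart}(i) applied in local trivializations of $\Delta\backslash X\to Y$. We call it the \emph{canonical action} of $\bar S$ on $X$. It extends the action of $\Delta$.

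\begin{lem}\label{l:norm}
There is a homomorphism $\alpha_g:G\to\Aut S$ with $hsh^{-1}=\alpha_g(h)(s)$ on $X$ for all $s\in S$. Its restriction $\alpha$ to $\Gamma$ does not depend on $g$.
\end{lem}
\begin{proof}
Write $hy$ for $\pi(h)y$. The diffeomorphism $f_{hy}\circ h:F_y\to S$ is coclosed and carries $G_y$, hence $\Delta$, into some $S\rtimes K'$. By Fact~\ref{f:wi}, composition with an affine map turns it into a chart. By uniqueness, $a_y=f_{hy}hf_y^{-1}$ is affine.

Fix $y,y'$ and let $s$ range over $S$. The points $f_y^{-1}(s)$ and $f_{y'}^{-1}(s)$ stay within a distance $R$, since $\Delta\backslash S$ is compact. So do their images under $h$. The group $\Delta$ acts cocompactly on the pairs in $F_{hy}\times F_{hy'}$ at distance at most $R$. Therefore $a_y$ and $a_{y'}$ are at bounded distance. By Lemma~\ref{l:bdd} they define the same automorphism $\alpha_g(h)$.

For $h\in\Gamma$ we have $a_y\delta=(h\delta h^{-1})a_y$ for all $\delta\in\Delta$. Any two affine maps with this property are at bounded distance, which proves the last claim.
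\end{proof}

We put $\nu_g=(\alpha_g,\pi_g):G_g\to\Omega=\Aut S\times\Isom Y$.

\subsection{Averaging}

We call $g$ \emph{standard} if its canonical action is isometric. The following criterion does not refer to charts.

\begin{lem}\label{l:rec}
Suppose that the inclusion of $\Delta$ in a symmetry group $G'$ of $g$ extends to a continuous homomorphism $\bar S\to G'$ under which $S$ has normal image. Then this action of $\bar S$ is the canonical one, and $g$ is standard.
\end{lem}
\begin{proof}
The action is proper because $\Delta$ is cocompact in $\bar S$. Hence $S$ acts freely. By Lemma~\ref{l:pi}, $\pi_g(G')$ is open in $\Isom Y$. So $\pi_g$ is trivial on $S$, and by density on $\bar S$. By dimension, $S$ is simply transitive on each $F_y$. A point of $F_y$ fixed by $C$ gives an $\bar S$-equivariant identification $F_y\to S$ under which the metric is left invariant. Left invariant 1-forms on a unimodular group are coclosed, so this identification is a chart.
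\end{proof}

For any $g\in\cR$ we use the canonical action and the invariant probability measure to define
\begin{equation}\label{eq:av}
\bar g=\int_{\Delta\backslash\bar S}a^*g\;da .
\end{equation}
This metric is $\bar S$-invariant. Let us show that it is also $G$-invariant, although $G$ need not normalize $\Delta$ or $\bar S$.

A right $S$-invariant measure on $\Delta\backslash\bar S$ corresponds to a $\kappa(\Delta)$-invariant measure on $\bar S/S=C$, because $S$ is unimodular. By density, $da$ is the only such probability measure. Consequently $\bar g(v,v)$ is the value of \emph{every} right invariant mean of the amenable group $S$ on the function $s\mapsto(s^*g)(v,v)$. For $h\in G$ we have $h^*s^*g=(\alpha_g(h)^{-1}s)^*g$. Automorphisms of $S$ permute the invariant means, so $h^*\bar g=\bar g$.

Lemma~\ref{l:rec}, applied to the closure of $GS$ in $G_{\bar g}$, now shows that $\bar g$ is standard.

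\subsection{Continuity}

\begin{lem}\label{l:cont}
Let $g_i\to g$ in $\cR$. Then $b(g_i)\to b(g)$, and the projections $p_i$ and the canonical actions converge to those of $g$. If $h_i\in G_{g_i}$ and $h_i\to h$, then $\nu_{g_i}(h_i)\to\nu_g(h)$.
\end{lem}
\begin{proof}
It is enough to prove this along a subsequence. Put $b_i=b(g_i)$. Along a path, the 1-jet of a Killing field satisfies a linear ordinary differential equation whose coefficients are given by the curvature. Hence, for fixed $\gamma\in\Gamma$, the eigenvalues of $\Ad\gamma$ on the Lie algebras of $G_{g_i}$ are bounded. So are those of $\rho_{b_i}(\gamma)$ on the quotient $\fr l$. These bound the translation lengths, and by Fact~\ref{f:base} we may assume $b_i\to b'$.

There are then $\rho_{b_i}$-equivariant maps of bounded energy. Since $p_i$ minimizes energy and $|dp_i|$ is constant on $X$, the $p_i$ are uniformly Lipschitz. The points $p_i(o)$ are bounded, for a limit point at infinity would be fixed by $\rho_{b'}(\Lambda)$. By elliptic regularity, a subsequence converges to a $\rho_{b'}$-equivariant harmonic map $p'$ of $(X,g)$.

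Let $G'$ consist of the $h\in G_g$ such that $p'h=\pi'(h)p'$ for some $\pi'(h)\in\Isom Y$. An isometry which fixes an orbit of a cocompact lattice pointwise is trivial. So $\pi'(h)$ is unique, $G'$ is a closed subgroup containing $\Gamma$, and $\pi'$ is a continuous homomorphism. Given $x\in X$, choose $h_i\in G_{g_i}$ with $h_io=x$. Both $h_i$ and $\pi_{g_i}(h_i)$ subconverge, so $G'$ is transitive. Lemma~\ref{l:pi} applies to $\pi'$ and to $\pi_g|_{G'}$, and gives $b'=b(g)$. Hence $p'=p$.

The maps $\Delta\backslash X\to Y$ induced by $p_i$ and $p$ are submersions with compact connected fibres. By the implicit function theorem they have convergent trivializations over a small ball in $Y$. Lemma~\ref{l:chart}(i) gives convergent families of charts, so the actions converge. The last claim follows by passing to the limit in $p_ih_i=\pi_{g_i}(h_i)p_i$ and $h_ish_i^{-1}=\alpha_{g_i}(h_i)(s)$.
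\end{proof}

\subsection{Summary of the section}

Let $\cR_{\rm st}\subset\cR$ be the set of standard metrics, and $\cT_{\rm st}$ its image in $\cT(M)$.

\begin{thm}\label{t:ret}
The homotopy $(g,t)\mapsto(1-t)g+t\bar g$ is a strong deformation retraction of $\cR$ onto $\cR_{\rm st}$. Every isometry of $(X,g)$ remains an isometry along it. It induces a strong deformation retraction of $\cT(M)$ onto $\cT_{\rm st}$.
\end{thm}
\begin{proof}
Both $g$ and $\bar g$ are $G_g$-invariant, so the segment lies in $\cR$. The metric $\bar g$ is standard, and it equals $g$ if $g$ is standard. It is continuous in $g$ by Lemma~\ref{l:cont} and eq.~(\ref{eq:av}). By the uniqueness of $p$ and of the charts, the construction commutes with $\cD$.
\end{proof}

\section{Standard metrics and their Teichm\"uller space}\label{s:std}

We proceed in four steps.
\begin{enumerate}
\item[1)] Attach to each standard metric a transitive group $E_g$.
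\item[2)] Deform $\Gamma$ inside one of these groups.
\item[3)] Show that every standard metric is obtained in this way.
\item[4)] Remove the redundant parameters and compare the topologies.
\end{enumerate}

We put $V=Z^C$, on which $\Lambda$ acts through $\alpha$. It can be described without Lie groups. By Lemma~\ref{l:bdd}, an element of $\bar S$ commuting with $\Delta$ acts on $S$ as a right translation. It preserves a left invariant metric, so it lies in $Z$, because $S$ is split. Thus $V$ is the centralizer of $\Delta$ in $\bar S$. A finitely generated cocompact lattice meets its own centralizer cocompactly \cite[Ch.~I]{Ra}. Hence, with $Z(\,\cdot\,)$ denoting the centre,
\[
V=Z(\Delta)\otimes\R,\qquad V^\Lambda=Z(\Gamma)\otimes\R .
\]

\subsection{The group of a standard metric}\label{s:E}

Let $g$ be standard and $G=G_g$. Then $S$ is closed and normal in $G$, and $A/S$ is compact. So $\fr g/\fr s$ is the direct sum of $\fr a/\fr s$ and an ideal isomorphic to $\fr l$. Let $\fr p\subset\fr g$ be the preimage of that ideal. It is spanned by $\fr s$ and the noncompact simple subalgebras of $\fr g$. The corresponding connected group $P$ is normal and transitive. We put
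\[
E_g=\overline{P\Gamma},\qquad \hG=\bar S\,\Gamma\subset E_g,\qquad Q_g=\nu_g(E_g).
\]
The closed subgroup $\hG$ is an extension of $\Lambda$ by $\bar S$. As a Lie group it does not depend on $g$, since Lemma~\ref{l:norm} fixes the action of $\Gamma$ on the dense subgroup $S\Delta$ of $\bar S$.

The maps $G/S\to\Isom Y$ and $S/Z\to\Aut S$ are proper. Hence $\nu_g$ induces a proper map $G/Z\to\Omega$. In particular $\ker\nu_g$ is a central extension of a compact group by the vector group $Z$. It is thus the product of $Z$ and a compact group. The latter is normal in $G$ and so is trivial. Therefore
\begin{equation}\label{eq:ext}
\ker\nu_g=Z,\qquad Q_g=\overline{\nu_g(P)\nu_g(\Gamma)} .
\end{equation}

Let $\tau$ be a representation of $G$, and $\fr h$ the Lie algebra of the Zariski closure of $\tau(\Gamma)$. We claim that
\begin{equation}\label{eq:zar}
d\tau(\fr p)=d\tau(\fr s)+\operatorname{span}\{\text{noncompact simple subalgebras of }\fr h\}.
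\end{equation}
The inclusion $\subset$ is Fact~\ref{f:borel}. Conversely, a linear Lie algebra and its algebraic hull have the same derived algebra, so a simple subalgebra of $\fr h$ lies in $d\tau(\fr g)$. If it is noncompact it lies in $d\tau(\fr p)$, because $\fr g/\fr p$ is a compact Lie algebra.

Take $\tau=\alpha_g$. By (\ref{eq:zar}), the Lie algebra
\[
\fr l_*=d\alpha_g(\fr p)/\ad\fr s
\]
and the action of $\Gamma$ on it are independent of $g$. It is an equivariant quotient of $\fr p/\fr s=\fr l$, on which $\Gamma$ acts by $\rho_{b(g)}$. We call a surface factor $Y_j$ \emph{locked} if $\Lambda_j$ acts nontrivially on $\fr l_*$, and \emph{free} otherwise. The Lie algebra of a locked factor appears in $\fr l_*$ as the only simple ideal on which $\Lambda_j$ acts nontrivially. The action of $O_j$ on that ideal determines the corresponding coordinate of $b(g)$. Thus, for all standard $g$, the point $b(g)$ lies in one slice $\cB_0\subset\cB$, in which only the coordinates of the free factors vary.

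Taking $\tau=\nu_g$ in (\ref{eq:zar}) and using (\ref{eq:ext}), we also find that $Q_g$ depends only on $b(g)$.

\subsection{Construction of the deformations}\label{s:def}

Fix a standard metric $g_0$. Write $E,\nu,\pi,b_0$ for its data, and let $K$ be the stabilizer of $o$ in $E$. Let $\cI$ be the set of $E$-invariant metrics on $X$, that is, of $K$-invariant inner products on $\fr m=T_oX$. Choose a linear complement $W\cong H^1(\Lambda;V)$ of the coboundaries in the space of cocycles $\Lambda\to V$.

In a Levi subalgebra of $\fr p$, let $\fr f$ be the sum of the free factors. It maps to zero in $\fr l_*$, so it acts on $\fr s$ by inner derivations. Being semisimple, it acts trivially. Hence $\fr f$ is the only Levi subalgebra of the $E$-invariant ideal $\fr f\oplus\fr s$, and $E$ normalizes it. Let $\tilde L$ be the simply connected group with Lie algebra $\fr f$. It maps to $E$, and its image commutes with $S$.

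For $b\in\cB_0$ and $\lambda\in\Lambda$, the element $\rho_b(\lambda)\rho_{b_0}(\lambda)^{-1}$ lies in $(\Aut\fr f)^0$. As $\cB_0$ is a cell, it has a unique lift $\ell_b(\lambda)\in\tilde L$ which is continuous in $b$ and trivial at $b_0$. The identity $\ell_b(\lambda\mu)=\ell_b(\lambda)\cdot{}^\lambda\ell_b(\mu)$ holds modulo the discrete centre and holds at $b_0$. It therefore holds for all $b$. So, for $c\in W$,
\[
j_{b,c}(a)=c(\lambda)\,\ell_b(\lambda)\,a\qquad(a\in\hG,\ \lambda=a\bar S\in\Lambda)
\]
defines a homomorphism $\hG\to E$. It is the identity on $\bar S$, and $\nu j_{b,c}=(\alpha,\rho_b)$ on $\Gamma$. By Fact~\ref{f:base} these embeddings are proper and cocompact, locally uniformly in $(b,c)$.

The closed manifolds $j_{b,c}(\Gamma)\backslash X$ thus form a smooth bundle over the cell $\cB_0\times W$. A trivialization gives a smooth family of diffeomorphisms $\Phi_{b,c}$ of $X$ with $\Phi_{b,c}\gamma=j_{b,c}(\gamma)\Phi_{b,c}$. For $q\in\cI$ the metric $g=\Phi_{b,c}^*q$ is standard by Lemma~\ref{l:rec}. We obtain a continuous map
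\[
\Theta:\cB_0\times W\times\cI\to\cT_{\rm st},\qquad\Theta(b,c,q)=[\Phi_{b,c}^*q].
\]

By Lemmas~\ref{l:pi} and \ref{l:rec}, $b(g)=b$, and $\Phi_{b,c}$ identifies the canonical action of $g$ with that of $g_0$. It identifies the algebras $\fr p$, since one contains the other and their dimensions agree. As $Pj_{b,c}(\Gamma)=P\Gamma$, it identifies $(E_g,\nu_g)$ with $(E,\nu)$. Every $b\in\cB_0$ occurs here, so $Q_g$ is one and the same group $Q$ for all standard metrics.

\subsection{Completeness of the family}\label{s:onto}

We show that $\Theta$ is onto. Let $g$ be standard, $b=b(g)$ and $j=j_{b,0}$. Let $j':\hG\to E_g$ be the inclusion. Both $E$ and $E_g$ are extensions of $Q$ by $Z$, and $\nu j=\nu_gj'$. We identify them by the transfer argument of group cohomology.

Choose a relatively compact Borel set $D$ of representatives for $j(\hG)\backslash E$, and a bounded Borel map $\sigma:D\to E_g$ with $\nu_g\sigma=\nu$. Extend it to $E$ by $\sigma(j(a)x)=j'(a)\sigma(x)$. The element
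\[
\beta(x,h)=\sigma(x)^{-1}\sigma(xh)
\]
depends on $x$ only through $j(\hG)x$. It lies in the coset $\nu_g^{-1}(\nu(h))$, which is an affine space over $Z$. Using the invariant probability measure we can therefore put
\begin{equation}\label{eq:phi}
\phi(h)=\int_{j(\hG)\backslash E}\beta(x,h)\,dx .
\end{equation}
We have $\beta(x,hh')=\beta(x,h)\beta(xh,h')$, and the multiplication of two cosets of $Z$ is a jointly affine map. So $\phi$ is a homomorphism. It is Borel, hence smooth. For $s\in S$ we have $\sigma(xs)=\sigma((xsx^{-1})x)=\sigma(x)s$, because $x$ and $\sigma(x)$ induce the same automorphism of $S$. Thus
\begin{equation}\label{eq:iso}
\phi|_S={\rm id},\qquad\nu_g\phi=\nu ,
\end{equation}
and $\phi:E\to E_g$ is an isomorphism.

Now $\phi^{-1}j'(a)=c(a)j(a)$ for a continuous cocycle $c:\hG\to Z$ which vanishes on $S$. Conjugating $\phi$ by an element of $Z$ preserves (\ref{eq:iso}) and changes $c$ by a coboundary. Since $\bar S/S$ is compact, we can make $c$ vanish on $\bar S$. It is then a cocycle $\Lambda\to V$, and a further conjugation puts it in $W$. Then $\phi j_{b,c}=j'$.

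Let $o'$ be a fixed point of $\phi(K)$. The equivariant map $\Psi(ho)=\phi(h)o'$ is a covering $X\to X$, hence a diffeomorphism. We have $q=\Psi^*g\in\cI$ and $\Psi\Phi_{b,c}\in\cD$. Therefore $[g]=\Theta(b,c,q)$.

\subsection{Redundant parameters}\label{s:inj}

The stabilizer of $p(o)$ in $E$ is $SK$. So $\pi(K)$ contains the whole stabilizer of $p(o)$ in $(\Isom Y)^0$, and it fixes no other point of $Y$. Hence $X^K=S^Ko$. The diffeomorphisms commuting with $E$ are therefore the maps $ho\mapsto hso$ with $s\in S^K$. They act on $\cI$ without changing $\Theta$.

There is no other redundancy. Suppose that $\Theta(b,c,q)=\Theta(b',c',q')$. Then some isometry $\Psi:(X,q)\to(X,q')$ conjugates $j_{b,c}$ to $j_{b',c'}$ on $\Gamma$. All our constructions are natural. Hence $b=b'$, and $\Psi$ commutes with $\bar S$, normalizes $E$ and preserves $\nu$. So $\Psi h\Psi^{-1}=z(h)h$ for a continuous cocycle $z:E/S\to Z$.

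The group $E/S$ has a compact normal subgroup whose quotient is semisimple with finitely many components. By averaging and Whitehead's lemma, each of its finite dimensional affine actions has a fixed point. So $z$ is a coboundary. This means that $\Psi=z_0\Psi_0$, where $z_0\in Z$ and $\Psi_0$ commutes with $E$. Since $\Psi$ commutes with $\bar S$, we have $z_0\in V$. Then $c'-c$ is a coboundary lying in $W$, and $c=c'$. Finally $q=\Psi_0^*q'$. We have obtained a continuous bijection
\begin{equation}\label{eq:bij}
\cB_0\times W\times(\cI/S^K)\longrightarrow\cT_{\rm st}.
\end{equation}

Let us determine the last factor. The group $S^K$ is connected, of dimension $\dim\fr m^K$. It acts on $\cI$ through the adjoint action on $\fr m=\fr e/\fr k$, whose eigenvalues are positive. If $s\in S^K$ acts trivially on $\fr m$, then $(\Ad s-1)\fr e\subset\fr s\cap\fr k=0$. So $s$ is central in $E=E^0K$, and $s\in V^\Lambda$. Conversely $V^\Lambda$ is central in $E$ by Fact~\ref{f:borel}.

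Thus $S^K/V^\Lambda$ is a connected triangular subgroup of the centralizer of $K$ in ${\rm GL}(\fr m)$. This centralizer is reductive and has $\cI$ as its symmetric space. A connected triangular subgroup lies in the solvable factor of some Iwasawa decomposition \cite{Mo2}, and that factor is simply transitive on $\cI$. The quotient of a simply connected solvable group by a connected subgroup is diffeomorphic to a Euclidean space. Hence $\cI/S^K$ is a cell of dimension
\[
\dim(\Sym^2\fr m^*)^K-\dim\fr m^K+\dim V^\Lambda .
\]

\subsection{Continuity of the parameters}\label{s:inv}

It remains to show that the inverse of (\ref{eq:bij}) is continuous. Let $g_i\to g$ in $\cR_{\rm st}$. It suffices to show that a subsequence of the parameters of $g_i$ converges to those of $g$. Lemma~\ref{l:cont} gives $b_i\to b$. We carry out Sec.~\ref{s:onto} for each $g_i$ with uniform bounds.

Call a family of isometries of the $g_i$ \emph{bounded} if it moves $o$ by a bounded distance. By Lemma~\ref{l:cont}, such a family has bounded image in $\Omega$. The group $\hG$ is the product of $\Gamma$ and a compact subset of $\bar S$, and the canonical actions converge. Hence a sequence $a_i$ is bounded in $\hG$ if and only if $j_i'(a_i)$ is bounded.

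The sets $D_i$ can be chosen in one compact subset of $E$. The maps $\sigma_i|_{D_i}$ can be chosen uniformly bounded, for the following reason. Write any lift of $\nu(x)$, $x\in D_i$, to $E_{g_i}$ as $\gamma u$ with $\gamma\in\Gamma$ and $u$ bounded. Then $\nu j_i(\gamma)=\nu(x)\nu_{g_i}(u)^{-1}$ is bounded. Since $E/Z\to\Omega$ is proper, $\gamma=za$ with $z\in Z$ and $a$ bounded in $\hG$. So $j_i'(a)u$ is a bounded lift. Such lifts admit a Borel selection, since they lie in a compact set.

Let $h$ range over a compact subset of $E$. For $x\in D_i$ write $xh=j_i(a)x'$ with $x'\in D_i$. Then $a$ is bounded, and so is
\[
\beta_i(x,h)=\sigma_i(x)^{-1}j_i'(a)\sigma_i(x').
\]
For fixed $i$ and $h$ these elements differ by uniformly bounded elements of $Z$. By (\ref{eq:phi}), the $\phi_i$ are uniformly bounded on compact sets.

Their differentials are bounded as well. Otherwise, along a subsequence, there are $\xi_i\to0$ in $\fr e$ such that $d\phi_i(\xi_i)$ converges to a Killing field $\xi\ne0$ of $g$. The one-parameter group $\exp t\xi=\lim\phi_i(\exp t\xi_i)$ is then bounded uniformly in $t$. By Lemma~\ref{l:cont} it lies in $\ker\nu_g=Z$, which is impossible.

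A subsequence of the actions $\phi_i$ therefore converges to an action $\phi:E\to G_g$. The limit satisfies (\ref{eq:iso}), so it is transitive. The cocycles $c_i$ converge uniformly on compact sets. The elements of $Z$ which normalize them can be chosen linearly and continuously in $c_i$. So we may assume that $c_i\to c$ in $W$ and $\phi j_{b,c}=j'$.

Let $o'$ be fixed by $\phi(K)$. The orbits $\phi_i(K)o'$ shrink to $o'$, and their centres of mass are fixed points $o_i'\to o'$. The resulting $q_i\in\cI$ converge to a metric $q$ with $\Theta(b,c,q)=[g]$, as required.

\subsection{Summary of the section}

\begin{thm}\label{t:main}
Let $M$ be a closed aspherical manifold of any dimension which admits a locally homogeneous metric. Then $\cT(M)$ is contractible. It strongly deformation retracts onto $\cT_{\rm st}$, which is homeomorphic to $\R^N$ with
\begin{equation}\label{eq:N}
N=\dim\cB_0+\dim H^1\bigl(\Lambda;Z(\Delta)\otimes\R\bigr)+\dim(\Sym^2\fr m^*)^K-\dim\fr m^K+\rank Z(\Gamma).
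\end{equation}
\end{thm}
\begin{proof}
By Secs.~\ref{s:def}--\ref{s:inv}, the map (\ref{eq:bij}) is a homeomorphism from a product of three cells. Combine this with Theorem~\ref{t:ret}.
\end{proof}

Every term of (\ref{eq:N}) is determined by $\Gamma$. Indeed $S$ and $\alpha$ are given by Fact~\ref{f:wi}, and $\cB_0$ and $Q$ by eqs.~(\ref{eq:ext}) and (\ref{eq:zar}). The map $\nu$ identifies $K$ with a maximal compact subgroup of $Q$, and $\fr m\cong\fr s\oplus T_{p(o)}Y$ as a $K$-module.

We also obtain the homotopy type of the space of metrics itself.

\begin{cor}
The torus $T^k=V^\Lambda/Z(\Gamma)$, where $k=\rank Z(\Gamma)$, acts on $M$, and $\cR$ is homotopy equivalent to $T^k\backslash\Diff_h(M)$.
\end{cor}
\begin{proof}
As $V^\Lambda$ is central in $E$, the trivialization in Sec.~\ref{s:def} can be chosen $T^k$-equivariant. With a section of $\cI\to\cI/S^K$, it gives a continuous family $g_t$, $t\in\R^N$, of $T^k$-invariant metrics representing $\cT_{\rm st}$. An isometry of $g_t$ commuting with $\Gamma$ lies in $\ker\nu_{g_t}=Z$ by naturality, hence in $V^\Lambda$. So $(t,\psi)\mapsto\psi^*g_t$ is a continuous bijection $\R^N\times(T^k\backslash\Diff_h(M))\to\cR_{\rm st}$. Its inverse is continuous by Theorem~\ref{t:main} and the compactness of isometries. Now apply Theorem~\ref{t:ret}.
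\end{proof}

\section{Degrees of freedom in examples}\label{s:ex}

\subsection{Standard metrics}

The table evaluates (\ref{eq:N}) for some orientable 3-manifolds. The Seifert manifolds have a hyperbolic base of genus $\mathsf g$ with $k$ cone points. The base is orientable in the row marked $+$ and nonorientable in the row marked $-$.
\begin{center}\small
\begin{tabular}{lcccccc}
\hline
 & $\cB_0$ & $H^1$ & $(\Sym^2\fr m^*)^K$ & $\fr m^K$ & $Z(\Gamma)$ & $N$\\ \hline
$T^3$ &0&0&6&3&3&6\\
Nil bundle over $T^2$ &0&0&6&3&1&4\\
Sol bundle, trace $>2$ &0&0&6&3&0&3\\
Seifert, $+$ &$6\mathsf g-6+2k$&$2\mathsf g$&2&1&1&$8\mathsf g-4+2k$\\
Seifert, $-$ &$3\mathsf g-6+2k$&$\mathsf g-1$&2&0&0&$4\mathsf g-5+2k$\\
hyperbolic &0&0&1&0&0&1\\ \hline
\end{tabular}
\end{center}
The last column agrees with $U+T+1$ for the types a2/1, b/1, f, c and d, and e of \cite{KTH}.

Nonflat Bianchi VII$_0$ metrics are not standard, and neither are generic Bianchi VIII metrics. The latter do have compact quotients, contrary to the Appendix of \cite{KTH}, because the preimage of a cocompact Fuchsian group is a cocompact lattice in $\widetilde{\rm SL}(2,\R)$. Theorem~\ref{t:ret} covers both kinds.

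For a flat $n$-manifold with holonomy group $K$, the last two terms of (\ref{eq:N}) cancel. We recover the dimension $\dim(\Sym^2\R^n)^K$ of \cite{Wo,BDP}.

Locking has no counterpart in dimension three. Let $\mathcal O$ be an order in an indefinite quaternion division algebra over $\mathbb Q$. Let $\Lambda$ be a torsion free subgroup of finite index in its units of norm one, of genus $\mathsf g$. Then $\Gamma=\mathcal O\rtimes\Lambda$ is a cocompact lattice in $E=\R^4\rtimes{\rm SL}(2,\R)$, and $M$ is a $T^4$-bundle over a surface. The surface factor is locked, and $\dim H^1=4(2\mathsf g-2)$. The group $K={\rm SO}(2)$ acts on $\fr m$ with weights $1,1,2$, leaving five invariant forms. So $N=8\mathsf g-3$, and the hyperbolic structure of the base cannot be deformed. For the product of $T^4$ with the same surface, $N=14\mathsf g+5$.

\subsection{All metrics on tori}

For $M=T^n$ we have $S=\R^n$, and charts are harmonic coordinates. By Lemma~\ref{l:chart}, $\cT(T^n)$ is the quotient by translations of the set of $g\in\cR$ for which the usual coordinates are harmonic. In particular it is separable and metrizable. For such a metric, $G=G_g$ acts by affine maps.

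Let $G_{\rm tr}\supset\Z^n$ be the group of translations in $G$. The group $H=G/G_{\rm tr}$ of linear parts is compact. Its identity component fixes the lattice $G_{\rm tr}/G_{\rm tr}^0$ pointwise, so it acts trivially on the vector space $\R^n/G_{\rm tr}^0$. Hence, in the affine action of $G/G_{\rm tr}$ on the torus $\R^n/G_{\rm tr}$, the group $H^0$ acts transitively by translations. Some subtorus of $H^0$ then covers this torus finitely. Lift the projection $\R^n\to\R^n/G_{\rm tr}$ to a homomorphism $\psi$ into that subtorus. For every $x$ the map $y\mapsto x+\psi(x)y$ is an isometry. Therefore
\begin{equation}\label{eq:torus}
(g^{ij}(x))=\psi(x)\,\eta\,\psi(x)^{\rm T},\qquad\psi(x)=\exp\sum_{a=1}^m\lambda_a(x)J_a ,
\end{equation}
with the following data:
\begin{itemize}
\item a positive definite matrix $\eta$, and nonzero covectors $\lambda_a\in2\pi\mathbb Q^n$;
\item a decomposition $\R^n=U_0\oplus U_1\oplus\dots\oplus U_m$, where $U_1,\dots,U_m$ are planes on which all the covectors vanish;
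\item a complex structure $J_a$ on each plane $U_a$, extended by zero on the other summands.
\end{itemize}
Conversely, for such data $\psi(\psi(x)y)=\psi(y)$. So the maps $y\mapsto x+\psi(x)y$ form a transitive group of isometries of (\ref{eq:torus}). The metric descends to $T^n$ if all $\lambda_a\in2\pi\Z^n$.

Since $\det g$ is constant, the coordinates are harmonic exactly when $\partial_ig^{ij}=0$. It suffices to impose this at $x=0$, where it reads $J_a\eta\lambda_a^{\rm T}=0$ for each $a$. These are $2m$ independent conditions, two on each $(U_a,U_0)$ block of $\eta$.

Fix $m\ge1$ and the covectors. A pair $(U_a,J_a)$ is given by its $i$-eigenline in $\ker\lambda_1\otimes\mathbb C$, and so by at most $2(n-2)$ parameters. The complement $U_0$ has $2m(n-2m)$ parameters. The total is at most
\begin{equation}\label{eq:count}
\frac{n(n+1)}2+2m(2n-3-2m)\ \le\ \frac{n(n+1)}2+(n-1)(n-2).
\end{equation}

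\begin{thm}
For $n\ge3$, every locally homogeneous metric on $T^n$ has the form \emph{(\ref{eq:torus})} in harmonic coordinates, and the covering dimension of $\cT(T^n)$ is $(n-1)(3n-2)/2$.
\end{thm}
\begin{proof}
For fixed covectors the inverse metrics form a translation invariant semialgebraic set in a finite dimensional space of trigonometric polynomials. A nonconstant metric has an orbit of positive dimension. So the nonconstant part of the quotient has dimension at most the right side of (\ref{eq:count}) minus one, which is $(n-1)(3n-2)/2$. The constant metrics contribute the smaller number $n(n+1)/2$. There are countably many choices of covectors, and semialgebraic sets are $\sigma$-compact. The countable sum theorem of dimension theory gives the upper bound.

For the lower bound take $m=\lfloor(n-1)/2\rfloor$ and $\lambda_a=2\pi\,4^a\,dx^n$. The number of parameters then equals the right side of (\ref{eq:count}). In units of $2\pi$, the nonnegative frequencies in (\ref{eq:torus}) are $0$, $4^a$, $|4^a\pm4^b|$ for $a\ne b$, and $2\cdot4^a$. Those of the last kind differ from each other and from all the rest. For generic $\eta$, the Fourier coefficient at $2\cdot4^a$ is a nonzero multiple of $v_a\otimes v_a$, where $J_av_a=iv_a$. It determines $(U_a,J_a)$. The constant term is $\psi$-invariant and determines $U_0$ as an orthogonal complement. Also $\eta=(g^{ij}(0))$. So the parametrization is injective on an open set, and there the translation orbits are circles.
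\end{proof}

For $n=3$ we get $7$, the value $U+T+1$ of type a1/1 in \cite{KTH}. For $n=4$ and $n=6$ we get $15$ and $40$, whereas flat metrics give $10$ and $21$.

\section{Conclusion and discussions}\label{s:con}

We have shown that the locally homogeneous metrics on a closed aspherical manifold form one contractible Teichm\"uller space, however many local isometry types occur in it. In particular any two of them can be joined through locally homogeneous metrics, up to a diffeomorphism homotopic to the identity.

The degrees of freedom of the standard metrics are of three kinds. They are the hyperbolic structures of the free surface factors, the twists along the centre of $\Delta$, and the invariant inner products modulo $S^K$. Their numbers can be read from the fundamental group.

Two matters are left open. Equation~(\ref{eq:N}) counts the standard metrics only, and we have found the dimension of the whole space only for tori. Also, we have not treated manifolds which are not aspherical, such as those modelled on $S^3$ or $S^2\times\R$. There the isometry group can have compact normal subgroups, and representations of $\Gamma$ in compact groups supply further parameters.

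\section*{Appendix}

We prove Lemma~\ref{l:amen}. We may assume that the group $H$ acts effectively. It then has finitely many components and no nontrivial compact normal subgroup. In particular its nilradical is simply connected. By \cite[Lemma 2.1]{BKa}, a connected solvable Lie group with simply connected nilradical is the semidirect product of a characteristic simply connected subgroup and a torus. Let $R$ be this subgroup for the radical of $H$.

By amenability $H/R$ is compact. A stabilizer $K_H$ is maximal compact, so it maps onto $H/R$. Thus $H=R\rtimes K_H$ and $F=R$, with $K_H\subset\Aut R$.

Choose a maximal compact subgroup $K'\supset K_H$ of the real algebraic group $\Aut R$. Let $B$ be the identity component, in the Lie topology, of the Zariski closure of $\Ad R$. It is solvable and normal in $\Aut R$. Hence $B=B_+\rtimes B_c$, where $B_+$ consists of the elements with positive eigenvalues and $B_c=B\cap K'$ is a torus. Put
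\[
S=\{\,rt\in R\rtimes B_c\ :\ \Ad(r)\,t\in B_+\,\}.
\]
This is a closed normal subgroup of $R\rtimes K'$. Each $r$ determines exactly one $t$, so $S$ is simply transitive on $R$. Its adjoint action has positive eigenvalues on $\fr r$ and is trivial on $(\fr r+\fr b_c)/\fr r$. So $S$ is split, and $H\subset R\rtimes K'=S\rtimes K'$. \qed

\end{document}
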